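# Two-Loop Unitarity and Infrared Finiteness of the WWγ/WWZ Form Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the background field form of the pinch technique we carry the magnetic dipole and electric quadrupole form factors of the $W$ from one loop to two. We show that the two-loop dipole form factor tends to a constant at large momentum transfer, and that a finite renormalization of the gauge parameter removes this constant while preserving the Ward identities. This establishes perturbative unitarity of the complete two-loop form factors when the photon has a regulator mass. For the graphs with a closed fermion loop the regulator can be removed: the form factors are then both unitary and infrared finite, apart from the universal soft photon factor. For a massless photon we also show that every other background $R_\xi$ gauge violates unitarity at one loop, and that two-photon exchange prevents infrared finiteness of the bosonic two-loop graphs.

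## Introduction

The self-couplings of the weak bosons are probed at momentum transfers far above their masses. A definition of the $W$ form factors should therefore remain well behaved in that regime when higher orders are included.

For two on-shell $W$s and an off-shell $V=\gamma,Z$, the C and P even vertex is $ig_V\mathcal V$, with [1]

$$
\mathcal V=f_1\,\epsilon_1\!\cdot\!\epsilon_2\;d\!\cdot\!\epsilon_3+f_3\,(q\!\cdot\!\epsilon_1\;\epsilon_2\!\cdot\!\epsilon_3-q\!\cdot\!\epsilon_2\;\epsilon_1\!\cdot\!\epsilon_3)+f_2\,q\!\cdot\!\epsilon_1\;q\!\cdot\!\epsilon_2\;d\!\cdot\!\epsilon_3 .\tag{1}
$$

Here $g_\gamma=gs=e$ and $g_Z=gc$, where $s$ and $c$ are the sine and cosine of the weak mixing angle. The metric is Euclidean, all momenta are incoming, $d=p_2-p_1$ and $p_i^2=-M^2$. We take $q$ spacelike, write $S=q^2$ and $L=\ln(S/M^2)$, and neglect CP violation. The tree vertex $\mathcal V_0$ has $(f_1,f_3,f_2)=(1,2,0)$. The dipole and quadrupole form factors are

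$$
\Delta\kappa_V=f_3-2f_1-Sf_2,\qquad \Delta Q_V=-2M^2f_2 .\tag{2}
$$

The conventional one-loop $\Delta\kappa_\gamma$ is gauge dependent, infrared divergent, and grows with $S$ [2]. Papavassiliou and Philippides [3,4] applied Cornwall's pinch technique (PT) [5] to obtain one-loop vertices with QED-like Ward identities. Their form factors are infrared finite and vanish as $S\to\infty$. The latter property is called perturbative unitarity.

Denner, Dittmaier and Weiglein [6] identified these vertices with those of the background field method at quantum gauge parameter $\xi_Q=1$. They argued, from Ward identities and dimensional counting, that both properties hold for every $\xi_Q$. The value $\xi_Q=1$ was later singled out by the absence of unphysical thresholds [7], and the correspondence with the PT was extended to all orders [8]. To our knowledge, neither property of the form factors has been established beyond one loop.

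We obtain the following results for $V=\gamma$ and $Z$.

(a) Let the photon have a fixed small mass $\lambda$, or let $g'=0$. The complete two-loop $\Delta\kappa_V$ tends to a constant, which in general is not zero. The $O(\alpha)$ shift of the gauge parameters in Eq. (14) removes it. Both form factors then vanish at large $S$ through two loops.

(b) For a massless photon the same holds for the sum of all two-loop graphs with a closed fermion loop, at arbitrary nonzero masses of the charged fermions. These contributions are also infrared finite once the universal soft photon factor is divided out.

(c) For a massless photon and any $\xi_Q\neq1$, the one-loop form factor is $\Delta\kappa_V=(\alpha/2\pi)L^2+O(L)$. This corrects the claim of [6].

(d) For $\xi_Q=1+O(\alpha)$, the bosonic two-loop $\Delta Q_V$ has the non-factorizing infrared divergence of Eq. (25). Hence (b) cannot be extended to all graphs.

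The high-energy statements rely on the expansion by regions and its standard power counting [9–11], stated in Section 2. Throughout, $M$ is the pole mass. If the $W$ can decay, $M^2$ and the finite renormalizations are complex, and all equations are expanded in the coupling.

## 1. The pinch technique beyond one loop

We absorb the couplings into real antisymmetric generators $T^a$. A gauge transformation of the background fields $(A_\mu,\Phi)$ is $R\theta=(D_\mu\theta,-\theta^aT^a\Phi)$. For the quantum fields $\chi=(a_\mu,\varphi)$ we use the gauge fixing

$$
\sum_a\frac{(G^a)^2}{2\xi_a},\qquad G^a=(D\!\cdot\!a)^a+\zeta_a\,T^a\Phi\cdot\varphi\equiv-(F^T\chi)^a .
$$

There are four parameters, $\xi_W,\xi_B,\zeta_W,\zeta_B$. The ghost operator is $N=F^TR=-D^2+\zeta\mathcal M^2$, where $\mathcal M^2$ is the gauge boson mass matrix. The background $R_\xi$ gauges have $\xi=\zeta=\xi_Q$.

Following [8], we define the PT vertices at higher orders as the background vertices at $\xi_Q=1$. Since the gauge parameters are renormalized [12], this fixes them only up to finite terms of order $\alpha$. Such terms affect neither the Ward identities nor the S-matrix. The photon mass, when present, is a Stückelberg mass for the hypercharge field, which also preserves the identities.

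Let $\Sigma$ be a gauge invariant action, with $n$-point vertices $\Sigma_n$. Put $K=\Sigma_2$ and $H=K+F\xi^{-1}F^T$. On a solution of the field equations $KR=0$, so that $HR=F\xi^{-1}N$. It follows that

$$
H^{-1}F\xi^{-1}=RN^{-1},\qquad H^{-1}K=1-RN^{-1}F^T .\tag{3}
$$

In particular, varying $\xi$ at $\zeta=1$ gives

$$
\delta H^{-1}=R\,N^{-1}\delta\xi\,N^{-1}R^T .\tag{4}
$$

## 2. Ward identities and the high-energy limit of the vertices

Gauge invariance gives

$$
\Sigma_3(R\theta,b,b')=-\Sigma_2(b^\theta,b')-\Sigma_2(b,b'^{\theta}),\tag{5}
$$

where $b^\theta$ is the gauge rotation of $b$, with vector part $[b,\theta]$. This applies in particular to the full background effective action.

Take the $W$s in the isospin directions 1 and 2. Let $P_i$ be the pure gauge mode whose vector part is $p_i$; it also has a Goldstone component. For any mode $b$ with $Kb=0$, Eq. (5) gives

$$
\mathcal V(P_1,b)=-E\;b\!\cdot\!\epsilon_3,\qquad \mathcal V(b,P_2)=E\;b\!\cdot\!\epsilon_3 .\tag{6}
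$$

Here $E$ is the transverse $W^3V$ two-point function, normalized to $S+M_V^2$ at tree level.

We consider three amplitudes, each divided by its tree value. Let $\epsilon_\perp$ be a real vector orthogonal to $p_1$ and $p_2$.

- For $\epsilon_1=\epsilon_2=\epsilon_\perp$ and $\epsilon_3\propto d$ the ratio is $f_1$.
- For longitudinal $\epsilon_1$ and $\epsilon_2=\epsilon_3=\epsilon_\perp$ it is $f_3/2$.
- For two longitudinal $W$s and $\epsilon_3\propto d$ we call it $r$.

Parity odd terms contribute to none of these. Inserting $\epsilon_1\propto p_2+p_1(p_1\!\cdot\!p_2)/M^2$, and its analogue for $\epsilon_2$, in Eq. (1) gives

$$
\Delta\kappa_V=2r-f_3+\frac{4M^2}{S}\,(f_1+Sf_2-r).\tag{7}
$$

As in the equivalence theorem [13], we write a longitudinal $W$ of momentum $p$ as $P/M+v$. The mode $v$ consists of a Goldstone field of unit amplitude and the vector $Mu_\mu/u\!\cdot\!p$. Here $u$ is a null vector in the $(p_1,p_2)$ plane, asymptotically equal to the momentum of the other $W$. Equation (6) then gives, up to terms suppressed by $M^2/S$,

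$$
\frac{f_3}{2}=\frac ES+X,\qquad r=\frac ES+Y .\tag{8}
$$

The quantities $X$ and $Y$ are $\mathcal V(v_1,\epsilon_\perp)$ and $\mathcal V(v_1,v_2)$, divided by the corresponding physical tree amplitudes. These tree amplitudes are of order $\omega\sqrt S$ and $\omega^2\sqrt S$, where $\omega=\sqrt S/M$.

We use the power counting of [9–11] in the following form. The large $S$ expansion is a sum over regions. Each region has a hard subgraph, a jet along each $p_i$, and possibly soft lines. A jet consists of layers of increasing virtuality; layers above $M^2$ arise when soft lines are absorbed.

Relative to the dimensional estimate $\sqrt S$, and up to logarithms, the step from virtuality $\mu^2$ to $\mu'^2$ contributes $(\mu'/\mu)^{1-t}$. Here $t$ is the twist, that is, the dimension minus the boost weight of whatever joins the two layers. The components $u\!\cdot\!a$ and $u\!\cdot\!\partial$ have $t=0$. Every other field, derivative or mass has $t\geq1$. A soft line never raises the power, and it lowers it unless it is a gauge boson whose index on the jet is contracted with $u$.

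Multiplying the steps, a $W$ leg enhances an amplitude by at most $\omega$. A transverse leg gives no enhancement, because rotational invariance about the jet axis forces a transverse index or momentum to leave the jet. Thus $f_1$, $f_3$ and $r$ grow at most like a power $L^k$ at any loop order. By Eqs. (2) and (7), so does $Sf_2$. Therefore, to all orders,

$$
\Delta Q_V=O(L^k/S),\qquad \Delta\kappa_V=2(Y-X)+O(L^k/S).\tag{9}
$$

That $\Delta Q_V$ vanishes by power counting was noted in [6].

The mode $v$ itself has $t\geq1$. Hence $X$ survives at large $S$ only if the innermost layer $J$ of jet 1 is a nontrivial subgraph, and every line leaving $J$ is a gauge boson contracted with $u$. One-particle irreducibility requires at least two such lines. For $Y$ to survive, the same must happen in both jets. All other regions are smaller by a power of $\omega$.

These are the "super-leading" regions of Labastida and Sterman [10], which cancel in physical amplitudes. They need not cancel in a vertex. A coefficient function of dimension $-2$ can then behave like $1/M^2$ instead of $1/S$, and this is missed by the dimensional argument of [6].

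**In the Feynman gauge, a tree subgraph $J$ has no twist-zero part.** Suppose that $n$ gauge bosons leave it, each contracted with $u$. The incoming leg is a scalar or a vector proportional to $u$. Since $u^2=0$, at least $n$ momenta are needed in the numerator. The propagators supply none. A tree with $n+1$ legs has at most $n-1$ cubic vertices, each at most linear in the momenta. The amplitude therefore vanishes. This explains the one-loop unitarity found in [3,4].

## 3. The magnetic dipole form factor at two loops

In this section all gauge bosons are massive. At two loops, $J$ must contain a loop or an $O(\alpha)$ counterterm. The rest of the graph is then a tree, so exactly two lines leave $J$ and jet 2 is trivial. It follows that $Y\to0$.

Let the two lines have momenta $k$ and $k'=p-k$, with $p=p_1$. Put $x=u\!\cdot\!k/u\!\cdot\!p$, $\bar x=1-x$ and $\int_k=\int d^4k/(2\pi)^4$. Define $\Psi$ from the quantum propagator at first order in the background $v$:

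$$
\int_k\delta\Big(x-\frac{u\cdot k}{u\cdot p}\Big)\,\big\langle u\!\cdot\!a^3(k)\;u\!\cdot\!a^2(k')\big\rangle_v=-\,\frac{ig\,(u\cdot p)^2}{M}\,\Psi(x).\tag{10}
$$

At the order considered, $\Psi$ is the sum of the one-loop vertex and self-energy corrections to this function, including counterterms.

In the hard tree both lines are polarized along $p_1$. They couple to the two transverse backgrounds only through the spin term $-a_\mu\cdot[F_{\mu\nu},a_\nu]$. The hard propagator is $1/(p_2+k)^2\simeq1/xS$. Eliminating the hard field gives

$$
-4\,\epsilon_2\!\cdot\!\epsilon_3\int_k\frac{\big\langle[t_2,u\!\cdot\!a(k)]\cdot[t_V,u\!\cdot\!a(k')]\big\rangle}{xS},
$$

where $t_2$ and $t_V$ are the generators of the two backgrounds. Only the components in Eq. (10) contribute, with group factor $-gg_V$. Dividing by the tree amplitude $-ig_VS/M$ and using Eq. (9), we find

$$
\lim_{S\to\infty}\Delta\kappa^{(2)}_V=\kappa_\infty\equiv-2g^2\int_0^1\frac{dx}{x}\,\Psi(x).\tag{11}
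$$

No logarithm of $S$ appears. The renormalized graphs are finite, and only one region contributes at this power. That region can therefore have no pole in the dimensional or analytic regulators, since no other region could cancel it. Its value is independent of $S$, and it is the same for $\gamma$ and $Z$.

We now compute the change of $\kappa_\infty$ under an $O(\alpha)$ shift $\delta\xi$ at fixed $\zeta$. In Eq. (4) we may replace $u\!\cdot\!D$ by $u\!\cdot\!\partial$, because the vector part of $v$ is proportional to $u$. Moreover,

$$
N^{-1}\delta\xi N^{-1}=-\frac{d}{d\tau}(N+\tau\delta\xi)^{-1}\Big|_{\tau=0}.
$$

We thus need only a scalar propagator at first order in $v$.

Let the neutral and charged lines have masses $m$ and $m'$. At fixed $x$ the two propagators integrate to $-\ln\Delta/16\pi^2$ plus a constant, where

$$
\Delta=\bar x\,m^2+x\,m'^2-x\bar x\,M^2 .
$$

The vector part of $v$ contributes $M(x-\bar x)$ to the vertex. Its Goldstone part rotates the mass matrix and contributes $(m'^2-m^2)/M$. The vertex is therefore $if^{1bc}\,\partial_x\Delta/M$. The two derivatives give $-x\bar x(u\!\cdot\!p)^2$, and so

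$$
\delta\Psi=\frac{x\bar x}{16\pi^2}\frac{d}{d\tau}\sum_b w_b\,\partial_x\Delta_b\,\ln\Delta_b .
$$

The sum runs over the neutral eigenstates of $\mathcal M^2+\tau\delta\xi$, and $w_b$ is their $W^3$ content. The constant drops out because $\sum_bw_b\,\partial_x\Delta_b$ does not depend on $\tau$. Integration by parts gives

$$
\delta\kappa_\infty=-\frac{g^2}{8\pi^2}\frac{d}{d\tau}\sum_bw_bh_b,\qquad h=\int_0^1dx\,(\Delta\ln\Delta-\Delta)-m^2\ln m^2+m^2 .\tag{12}
$$

Choose $\delta\xi_B=-(s^2/c^2)\,\delta\xi_W$, which leaves the photon gauge parameter unchanged. In units of $\delta\xi_W$, the neutral matrix $\delta\xi$ has entries $0$, $s/c$ and $(c^2-s^2)/c^2$ in the $\gamma\gamma$, $\gamma Z$ and $ZZ$ positions. First-order perturbation theory gives $\delta\kappa_\infty=-(g^2/8\pi^2)\,\Omega\,\delta\xi_W$, where for $\lambda\to0$

$$
\Omega=s^2\frac{\partial h_\gamma}{\partial m'^2}+c^2\frac{\partial h_Z}{\partial m'^2}+(c^2-s^2)\frac{\partial h_Z}{\partial m^2}+2s^2\,\frac{h_Z-h_\gamma}{M_Z^2}.\tag{13}
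$$

All the integrals are elementary. With $M=1$ one has $h_\gamma=-5/9$ and $\partial h_\gamma/\partial m'^2=-1/2$. For $c^2=0.777$ the four terms are $-0.112$, $-0.029$, $-0.135$ and $+0.182$, so $\Omega\simeq-0.094$. By continuity, $\Omega\ne0$ for small $\lambda$. For $g'=0$ one finds $\Omega=\pi/\sqrt3-2$.

Along this direction there is therefore exactly one shift for which the two-loop $\Delta\kappa_\gamma$ and $\Delta\kappa_Z$ vanish at infinity:

$$
\delta\xi_W=\frac{8\pi^2\kappa_\infty}{g^2\,\Omega},\qquad \delta\xi_B=-\frac{s^2}{c^2}\,\delta\xi_W .\tag{14}
$$

Together with Eq. (9), this proves (a).

The shift is not merely a change of renormalization scale. To see this, take $g'=0$ and $n$ massless doublets in the $\overline{\rm MS}$ Feynman gauge. Their vacuum polarization is

$$
\Pi(k^2)=\frac{ng^2}{48\pi^2}\Big[\ln\frac{\mu^2}{k^2}+\frac53\Big].
$$

It contributes only through the term $\Pi k_\mu k_\nu/D_k^2$ of the propagator, where $D_k=k^2+M^2$. This term is contracted with the tree vertex $\delta_{\mu\nu}(k-k')\!\cdot\!v+2(p_\mu v_\nu-v_\mu p_\nu)$. In the fermion triangle all three polarizations are along $u$, and the Dirac trace is $16\prod_i u\!\cdot\!\ell_i$. With $y=u\!\cdot\!\ell/u\!\cdot\!p$ and $\bar y=1-y$, the result is

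$$
\Psi_f=-M^2\!\int_k\frac{\delta(x-u\!\cdot\!k/u\!\cdot\!p)}{D_kD_{k'}}\bigg\{4ng^2\!\int_\ell\frac{y\bar y\,(y-x)}{\ell^2(p-\ell)^2(\ell-k)^2}+\bar x^2(1+2x)\frac{\Pi(k'^2)}{D_{k'}}-x^2(1+2\bar x)\frac{\Pi(k^2)}{D_k}\bigg\}.\tag{15}
$$

On shell, only the two-fermion cut of the triangle is open. We cut it and integrate over $k$ with Feynman parameters $1-A$ and $Az$ for $D_k$ and $D_{k'}$. This gives

$$
{\rm Im}\,\kappa_\infty=\frac{ng^4}{32\pi^3}\int_0^1\!\!\int_0^1\frac{dA\,dz}{1-A+A^2z}\bigg[\int_0^1\frac{y^2\bar y\,dy}{y+z\bar y}-\frac A6\bigg].
$$

The weight $(1-A+A^2z)^{-1}$ has total mass $\pi/\sqrt3$ and first moment $\pi^2/9$ in $A$. It decreases with $z$, so the mean of $z$ is at most $1/2$. The weight $y^2\bar y$ has mass $1/12$ and mean $3/5$. The mean of $y+z\bar y$ is then at most $4/5$, and Jensen's inequality gives

$$
{\rm Im}\,\kappa_\infty\ \geq\ \frac{ng^4}{32\pi^3}\Big(\frac{5\pi}{48\sqrt3}-\frac{\pi^2}{54}\Big)>0 .\tag{16}
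$$

In this example the unshifted PT violates unitarity at two loops for every real $\mu$.

## 4. Soft photons and the fermionic corrections

We now take the photon to be massless. Let $\Sigma$ be the bosonic action plus the fermion determinant, expanded about its minimum. It is gauge invariant because the anomalies cancel. The two-loop graphs with a closed fermion loop are the terms linear in the determinant of the one-loop vertex built from $\Sigma$.

Let an on-shell background $W$, denoted by $b$, absorb a quantum photon of momentum $l$ with $l^2=0$. First take the photon to be a pure gauge, $a=\partial\theta$. By Eq. (5) and the gauge fixing term, the source of the charged quantum field is

$$
-Kb^\theta-F\xi^{-1}[b_\mu,\partial_\mu\theta].
$$

Since $\partial\!\cdot\!b=0$, Eq. (3) gives the response $b^\theta+2RN^{-1}[b_\mu,\partial_\mu\theta]$. Apart from the charge and a phase, this is the contraction with the photon polarization of

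$$
J_\rho=\frac{2p_\rho\,\epsilon}{\sigma}-\frac{2\epsilon_\rho\,P}{\sigma+\eta},\qquad \sigma=2p\!\cdot\!l,\qquad \eta=m_c^2-M^2,\tag{17}
$$

where $m_c$ is the charged ghost mass. The fermion loops enter only through $M$.

Equation (17) also gives the leading term as $l\to0$ for any photon polarization. The vertices are regular at $l=0$, so the pure gauge case fixes their values there. Their $O(l)$ terms could matter only through a double pole of $H^{-1}$. Such a pole is proportional to $RR^T$. By Eq. (5) and $p\!\cdot\!\epsilon=0$, applying $R^T$ to these terms gives $O(l^2)$, so they are harmless.

We impose two renormalization conditions:

1. $\eta=0$, which fixes $\zeta_W$.
2. The photon propagator is proportional to $\delta_{\rho\rho'}/l^2$ as $l\to0$, which fixes $s^2\xi_W+c^2\xi_B$.

Both are preserved by the shift (14).

Infrared divergences arise only when a soft photon joins the two $W$ legs. They are given by $-e^2\int_l J_{1\rho}J_{2\rho}/l^2$, contracted with the hard vertex. The gauge fixing part of that vertex drops out, because $F^T$ annihilates both $\epsilon$ and $P$ when $\eta=0$. Equation (6) therefore applies, and gives in particular $\mathcal V(P_1,P_2)=-\frac12E\,d\!\cdot\!\epsilon_3$. The four terms add up to

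$$
\mathcal V\big|_{\rm IR}=-4e^2\,C\,\big[(p_1\!\cdot\!p_2)\,\mathcal V-\tfrac12E\,\mathcal V_0\big].\tag{18}
$$

Here $C$ is the scalar triangle with the photon and two $W$ lines. Its divergent part is

$$
C=\frac{\ln(M^2/\lambda^2)}{32\pi^2}\int_0^1\frac{dz}{w},\qquad w=M^2+z(1-z)S .
$$

The term with $\mathcal V_0$ does not contribute to the form factors (2). Hence

$$
\big(1+4e^2\,p_1\!\cdot\!p_2\,C\big)\,\Delta\kappa_V\qquad\text{and}\qquad\big(1+4e^2\,p_1\!\cdot\!p_2\,C\big)\,\Delta Q_V\tag{19}
$$

are infrared finite through the fermionic two-loop order. The prefactor removes the usual soft photon factor of any charged particle [14].

For the high-energy limit we regulate the infrared divergences dimensionally. There are now additional regions, in which the exchanged photon is ultrasoft or ultracollinear [11]. In the rest frame of a longitudinal $W$, the photon momentum is then either much smaller than $M$ or lightlike along $u$.

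By condition 2, the twist-zero term has both the photon index and the $W$ index contracted with $u$. Equation (17) applies in both cases. Replacing the longitudinal mode by $v$ only adds a gauge rotation of the vacuum propagator, which gives scaleless integrals. The twist-zero factor is thus

$$
\frac{2(u\cdot p)^2}{M}\Big(\frac1\sigma-\frac1{\sigma+\eta}\Big),\tag{20}
$$

and it vanishes by condition 1.

Only the region of Section 3 remains. Its contribution (11) is finite, because by Eq. (18) the infrared poles multiply the one-loop form factor, which vanishes at infinity. The coefficient $\Omega$ is also finite and nonzero at $\lambda=0$. Applying Eq. (14) to the fermionic part of $\kappa_\infty$ therefore makes both quantities (19) vanish at large $S$. This proves (b).

## 5. Other gauges and two-photon exchange

Consider one loop with a massless photon and $\xi_Q\neq1$, so that $\eta=(\xi_Q-1)M^2$. Only the first term of Eq. (17) is singular as $l\to0$. The infrared divergence is thus proportional to $\mathcal V_0$, and the form factors are finite.

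The factor (20), however, no longer vanishes. The hard tree is the same as before, since its gauge dependent terms vanish for the leading polarizations. The $Z$ loop, and the range $x\sim1$ of the photon loop, contribute constants.

For $x\ll1$ the photon is soft or along $u$ in the $W$ rest frame, and Eq. (20) holds up to positive powers of $x$. The longitudinal part of the photon propagator gives at most a single logarithm, because $l\!\cdot\!J$ has no $1/\sigma$ pole. The double logarithms therefore come from the ordinary eikonal graph, with $1/\sigma$ replaced by $1/\sigma-1/(\sigma+\eta)$ on each longitudinal leg.

Let $C(\eta_1,\eta_2)$ be the scalar triangle with the squared masses of its charged lines shifted by $\eta_1$ and $\eta_2$:

$$
C(\eta_1,\eta_2)=\frac1{16\pi^2}\int_0^1\!\!\int_0^1\frac{dz\,dy}{yw+z\eta_1+(1-z)\eta_2}.
$$

To double logarithmic accuracy,

$$
X=-2e^2S\,[C(0,0)-C(\eta,0)],\qquad Y=-2e^2S\,[C(0,0)-2C(\eta,0)+C(\eta,\eta)] .\tag{21}
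$$

The divergent term $C(0,0)$ cancels in Eq. (9), leaving

$$
\Delta\kappa_V=\frac{\alpha}{\pi}\,S\int_0^1\frac{dz}{w}\Big[\ln\frac1z+\ln\frac{w+z\eta}{w+\eta}\Big]+O(L)=\frac{\alpha}{2\pi}\,L^2+O(L).\tag{22}
$$

This proves (c).

The coefficient can be checked without any high-energy expansion. As $\xi_Q\to1$ at fixed $S$, the only nonanalytic region is $l\sim\eta/M$. There Eqs. (6) and (17) give $\delta f_3=4e^2EC(\eta,0)$ and $\delta f_1=2e^2EC(\eta,\eta)$, in addition to a multiple of $\mathcal V_0$. The form factor thus has the exact discontinuity

$$
\lim_{\xi_Q\to1}\Delta\kappa_V-\Delta\kappa_V\big|_{\xi_Q=1}=\frac\alpha\pi\,(S+M_V^2)\int_0^1\frac{dz}{w}\,\ln\frac1z ,\tag{23}
$$

whose large $S$ limit agrees with Eq. (22).

Finally, we return to $\xi_Q=1$ and find the $\ln^2\lambda$ term at two loops. It requires two soft photons. Soft photon ghosts do not contribute, because the vertex of the photon antighost is proportional to its momentum.

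By one-particle irreducibility, the first photon on each leg attaches at the background vertex. By Eq. (17) it produces the numerator $2p_\rho\epsilon-2\epsilon_\rho P$. The second photon attaches to a quantum line, and its vertex acts as

$$
\epsilon\to2p_\nu\,\epsilon-\epsilon_\nu P,\qquad P\to p_\nu P .
$$

The first rule is Eq. (17) without the term $[b_\mu,\partial_\mu\theta]$ from the background gauge fixing. The second holds because gauge modes propagate with the ghost operator, whose vertex with a quantum photon is $p_\nu$. Two photons therefore give the numerator

$$
4p_\rho p_\nu\,\epsilon-2\,(p_\rho\epsilon_\nu+\epsilon_\rho p_\nu)\,P .\tag{24}
$$

Since this is symmetric in $\rho$ and $\nu$, the eikonal identity applies. The ladder and crossed ladder sum to $\frac12e^4C^2$ times the contraction of the two numerators.

By Eq. (6), only the $P_1P_2$ term can produce the structure multiplying $f_2$. Its coefficient is

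$$
4e^4C^2\,(p_1\!\cdot\!p_2\;\epsilon_1\!\cdot\!\epsilon_2+q\!\cdot\!\epsilon_1\;q\!\cdot\!\epsilon_2).
$$

In graphs where one photon has both ends on the same leg, the $P_1P_2$ term contains only $\epsilon_1\!\cdot\!\epsilon_2$. Hence $f_2=-2e^4EC^2$, and the double logarithm is

$$
\Delta Q^{(2)}_V\Big|_{\ln^2\lambda}=\Big(\frac{\alpha}{4\pi}\Big)^2M^2\,(S+M_V^2)\Big(\int_0^1\frac{dz}{w}\Big)^2\ln^2\frac{M^2}{\lambda^2}.\tag{25}
$$

It vanishes at the $V$ pole, as it must. Elsewhere it cannot be removed by a shift of the gauge parameters or by the factor in Eq. (19). Both give one-loop integrals, which contain at most one power of $\ln\lambda$. This proves (d).

## 6. Conclusions

We have extended perturbative unitarity of the gauge independent $W$ form factors to two loops. The only obstruction is a single light-cone integral, Eq. (11), common to the photon and the $Z$, and a finite renormalization of the gauge parameter removes it. For the fermionic corrections of the standard model, the resulting vertices satisfy the QED-like Ward identities and give form factors that are unitary and, up to the universal soft photon factor, infrared finite.

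For a massless photon the restriction to fermionic corrections is necessary. If $\xi_Q\neq1$, unitarity fails at one loop. If $\xi_Q=1$, infrared finiteness fails in the bosonic two-loop graphs. No background $R_\xi$ gauge has both properties through two loops.

We have not evaluated $\kappa_\infty$ in closed form. Beyond two loops we have shown only that $\Delta Q_V$ vanishes at large $S$ and that $\Delta\kappa_V$ grows at most logarithmically.
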